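# Isolated Weyl points at arbitrarily weak field and Coulomb-range coherent interactions in atomic arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band-structure computations have shown that a magnetized body-centered cubic array of atoms can host Weyl points that share their frequency with no other mode. Here we prove that the same array has a second isolated pair, which needs no minimum field and mediates interactions of longer range. The proof keeps the full retarded dipolar coupling and covers every lattice constant up to a quarter wavelength. At zero field, the only modes at the longitudinal polariton frequency are three bands touching quadratically at the zone center. Any sufficiently weak field turns this node into exactly two frequency-isolated Weyl points, and we find the critical field in the deep subwavelength limit. Impurity atoms tuned to the nodes have zero decay rate. Their exchange coupling falls as $1/r$, rather than as the $1/r^2$ of an ordinary Weyl bath, up to a distance that diverges as the field is removed.

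---

A photonic bath mediates purely coherent interactions when its density of states vanishes at the emitter frequency. A band gap achieves this at the cost of an exponential cutoff, which disappears only at the band edge. Brechtelsbauer and Malz worked this out for three-dimensional atomic arrays [1]. A Weyl point has no cutoff and cannot be gapped by small perturbations. It gives power-law couplings [2,3], with exponents between $3/2$ and $3$ in the tunable lattice of Ref. [3]. The Weyl point must, however, be *frequency isolated*: no other Bloch mode may have its frequency.

García-Elcano, Huidobro, Bravo-Abad and González-Tudela found such points numerically in a body-centered cubic (BCC) array in a magnetic field [4]. Their isolation holds in a parameter window, and at the larger spacings it is lost when the field is weak. The interactions were inferred from simpler lattice models and were not derived for the array.

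In this Letter we establish isolation analytically, for a different pair of nodes that exists at arbitrarily weak field. We then derive the interactions from the microscopic model.

The local mechanism is known. Syzranov *et al.* showed that a weak field splits a $J=1$ triple point into Weyl nodes [5], and Devescovi *et al.* used such a splitting in photonic crystals [6]. Longitudinal–transverse Weyl crossings occur in magnetized plasmas [7], and spatial dispersion can make such crossings type I [8]. The zone-center degeneracy of cubic dipole lattices [9] and the epsilon-near-zero response of atomic lattices [10] have also been described, and there are rigorous existence results for Weyl points in periodic media [11]. Our contribution is the global statement that nothing else in the Brillouin zone is resonant with the nodes, together with its consequences for impurities. We know of no earlier proof of frequency isolation in a retarded dipole lattice.

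***Setup.-*** We use the model of Ref. [4]. Atoms with a $J=0\to J=1$ transition of frequency $\omega_0$, wavelength $\lambda_0=2\pi/k_0$ and linewidth $\gamma_0$ fill an infinite BCC lattice of cubic constant $a$. They couple through the free-space dyadic Green's function at $\omega_0$. A field along $z$ adds $\mu B S_z$, where $S_z$ is the spin-1 matrix. Define

$$
\kappa=(a/\lambda_0)^2,\qquad \Omega=6\pi\tilde\gamma_0,\qquad \tilde\gamma_0=\gamma_0/(k_0a)^3,\qquad b=\mu B/\Omega .
$$

We measure frequencies in units of $\Omega$, lengths in units of $a$, and wave vectors in units of $2\pi/a$. The light cone is then $k^2<\kappa$. We work with the primitive cell, so there are three bands.

At $B=0$ the three modes at $\Gamma$ have a common real frequency $\omega_L$, which tends to $\omega_0+\tfrac23\Omega$ as $\kappa\to0$. Bloch modes at frequency $\omega=\omega_L+\nu$ are null vectors of

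$$
K(\mathbf k)=\nu+N(\mathbf k)-bS_z,\qquad
N(\mathbf k)=\sum_{\mathbf G}\big[\Psi(\mathbf k+\mathbf G)-\Psi(\mathbf G)\big],\qquad
\Psi(\mathbf q)=\frac{q^2-\mathbf q\mathbf q^T}{q^2-\kappa}. \tag{1}
$$

The sum over reciprocal vectors is defined in Sec. S1. Cubic symmetry gives $N=-Q+O(k^4)$, with

$$
Q_{ii}=\alpha k^2-Ak_i^2,\qquad Q_{ij}=-(A-d)k_ik_j\quad(i\ne j),\qquad A=\alpha+\beta. \tag{2}
$$

Here $\alpha=1/\kappa+O(1)$ is the upward curvature of the transverse bands along a cubic axis, $\beta$ is the downward curvature of the longitudinal band, and $d$ measures the anisotropy. At $\kappa=0$, $\beta\simeq1.166$ and $d\simeq1.010$.

***Bulk results.-*** Our main result is the following.

**Theorem 1.** *Let $0<a\le\lambda_0/4$.*

*(a) At $B=0$, the only Bloch modes at $\omega_L$ are the three at $\Gamma$. They touch quadratically in every direction, and the number of states within $\Delta\omega$ of $\omega_L$ scales as $\Delta\omega^{3/2}$.*

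*(b) There is a constant $\eta_0>0$, independent of $a$, with the following property. For $0<b\le\eta_0\,a/\lambda_0$ there are two type-I Weyl points of opposite charge at $\pm k_W\hat{\mathbf z}$, where*

$$
k_W^2=\frac bA\,[1+O(b)],\qquad \omega_W=\omega_L-\frac{\beta b}{A}\,[1+O(b)].
$$

*No other Bloch mode has frequency $\omega_W$. The number of states within $\Delta\omega$ of $\omega_W$ scales as $\Delta\omega^3$.*

*(c) Put $b=\eta\,a/\lambda_0$ with $\eta>0$ fixed. For all sufficiently small $a/\lambda_0$, this pair is isolated if $\eta<\eta_c$ and is not isolated if $\eta>\eta_c$, where*

$$
\eta_c=2\big(\sqrt{6\beta d}-2d\big)^{1/2}\Big|_{\kappa=0}\simeq1.60 .
$$

The asymptotic window is therefore $0<\mu B\lesssim30\,(a/\lambda_0)\,\tilde\gamma_0$. The frequency of these nodes decreases with $B$, whereas that of the pair in Ref. [4] increases.

The proof rests on a sign pattern of $N$. Outside the light cone $N$ is positive definite, so every band lies below $\omega_L$. Inside, $N$ is positive on the longitudinal vector and negative on the transverse plane. We prove this for the whole zone in Sec. S2. In Sec. S3 we show that a weak field makes $K$ singular at exactly two points.

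***Impurity interactions.-*** Place weakly coupled impurity atoms of linewidth $\gamma_I$ at interstitial points $\mathbf r_i$, and tune them to $\omega_W$ (to $\omega_L$ if $B=0$). In the Born–Markov approximation their effective Hamiltonian has $3\times3$ polarization blocks $\Sigma_{ij}=J_{ij}-i\Gamma_{ij}/2$. These include the direct vacuum coupling, the impurities' own free-space decay, and all scattering by the array.

**Theorem 2.** *Assume the conditions of Theorem 1(a) or 1(b), and write $\mathbf r=\mathbf r_i-\mathbf r_j$.*

*(a) $\Gamma_{ij}=0$ for all $i,j$, including $i=j$.*

*(b) At $B=0$,*

$$
J_{ij}=\frac{\gamma_I}{\gamma_0}\,\Omega\left[L_i\,\Phi(\mathbf r)\,L_j+O(r^{-2})\right],\qquad
\Phi(\mathbf r)=\frac1{4r}\oint_{\hat{\mathbf k}\perp\mathbf r}\big[-Q(\hat{\mathbf k})\big]^{-1}d\varphi. \tag{3}
$$

*The trace of $\Phi$ is positive in every direction. The local-field tensor $L_i$ depends only on the position within the unit cell and is invertible for almost every position.*

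*(c) As $B\to0$ at fixed $a$, $J_{ij}$ differs from its zero-field value by $O(k_W)$, uniformly in $r$. Equation (3) thus governs the range $1\ll r\ll1/k_W$. At fixed $B>0$, $J_{ij}=O(r^{-2})$ as $r\to\infty$.*

*(d) Statement (a) survives any finite set of vacancies and of detuned, displaced or added atoms, provided the finite matrix inverted in Eq. (S12) is nonsingular.*

For dense arrays the Coulomb range is $a/(2\pi k_W)\simeq k_0^{-1}\sqrt{\Omega/\mu B}$. In that limit Eq. (3) is of order $\gamma_I(k_0a)^{-3}a/r$. This exceeds the free-space far field by a factor of order $(k_0a)^{-2}$, and it has no dissipative part.

***Conclusions & Outlook.-*** The BCC array has frequency-isolated Weyl points down to arbitrarily weak fields. The field sets the distance at which a decoherence-free $1/r$ interaction gives way to the usual Weyl decay.

The results have limits. We have not computed $\eta_0$, only the sharp constant for $a/\lambda_0\to0$, and we do not prove isolation of the pair found in Ref. [4]. Our nodes lie inside the light cone, so a finite sample will leak through its surface, and we have not estimated that loss. Theorem 2(d) does not cover a finite density of defects, which is known to put states even into the gap of an atomic crystal [12].

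---

# Supplemental Material

The proofs are arranged as follows.

- Section S1 puts the Bloch matrix in Ewald form.
- Section S2 bounds the lattice sum.
- Section S3 proves Theorem 1.
- Section S4 proves Theorem 2.

Throughout, $\kappa\le1/16$. We write $P_L=\hat{\mathbf k}\hat{\mathbf k}^T$ and $P_T=1-P_L$, and $\theta$ is the angle between $\mathbf k$ and $\hat{\mathbf z}$. All numerical constants come from the Gaussian sums and incomplete gamma functions displayed below.

## S1. Bloch matrix of the atomic lattice

The direct lattice is $\mathbb Z^3\cup(\mathbb Z+\frac12)^3$. Its first shells have $R^2=\frac34,1,2,\frac{11}4,3,4$, with $8,6,12,24,8,6$ vectors. The reciprocal vectors are the integer triples with even sum. Their first shells have $G^2=2,4,6$, with $12,6,24$ vectors. The Brillouin zone (BZ) is $|k_i|+|k_j|\le1$ for $i\neq j$. It has volume 2, and $k\le1$ on it.

Let $V(\mathbf r)$ be the dipolar coupling, equal to $-3\pi\gamma_0/(k_0\Omega)$ times the dyadic Green's function, with $V(0)=-i\gamma_0/2\Omega$. Its Fourier transform, multiplied by the atomic density, is $1-\Psi(\mathbf q)$. Define

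$$
h_{\mathbf r}(\mathbf k)=\sum_{\mathbf R}V(\mathbf r+\mathbf R)\,e^{-2\pi i\mathbf k\cdot(\mathbf r+\mathbf R)} .
$$

As usual, the sum is evaluated with an absorbing vacuum and continued to real $\kappa$. The Bloch Hamiltonian is $\omega_0+h_0+bS_z$. We use the known fact that $h_0$ is Hermitian for real $\kappa$, because the lattice sum cancels the term $-i\gamma_0/2$ [1,13]. Cubic symmetry makes $h_0(0)=\omega_L-\omega_0$ a scalar. Then $N=h_0(0)-h_0(\mathbf k)$, which is real and symmetric.

Fix a real unit vector $\mathbf e$, and let the subscript $\perp$ denote the part of a vector orthogonal to $\mathbf e$. Insert $(q^2-\kappa)^{-1}=\int_0^\infty e^{-t(q^2-\kappa)}dt$ in Eq. (1). Apply Poisson summation for $t<t_0=\pi^2/3$, with $s=\pi^2/t$. The manipulation is valid for $\kappa<0$, and the result continues analytically. It reads $N=\Psi(\mathbf k)+M(\mathbf k)$, with

$$
\mathbf e\cdot M\mathbf e=\frac1{2\pi^{3/2}}\int_3^\infty\!\sqrt s\,e^{\kappa\pi^2/s}F_s\,ds
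+\int_{t_0}^\infty\! e^{\kappa t}\big[f_t(\mathbf k)-f_t(0)\big]dt
-k_\perp^2\int_0^{t_0}\!e^{-t(k^2-\kappa)}dt. \tag{S1}
$$

Here

$$
F_s=\sum_{\mathbf R}(sR_\perp^2-1)\,e^{-sR^2}u_{\mathbf R},\qquad u_{\mathbf R}=1-\cos2\pi\mathbf k\cdot\mathbf R .
$$

The function $f_t$ is the sum of $(\mathbf k+\mathbf G)_\perp^2e^{-t(\mathbf k+\mathbf G)^2}$ over $\mathbf G\ne0$. Pairing $\pm\mathbf G$ gives

$$
f_t(\mathbf k)=e^{-tk^2}\sum_{\mathbf G\ne0}e^{-tG^2}\big[(G_\perp^2+k_\perp^2)\cosh y-2\,\mathbf G_\perp\!\cdot\mathbf k_\perp\sinh y\big],\qquad y=2t\,\mathbf G\cdot\mathbf k. \tag{S2}
$$

On the BZ, $(\mathbf k+\mathbf G)^2\ge\frac12$ for $\mathbf G\ne0$. Hence $M$ is analytic there, with derivatives bounded uniformly in $\kappa$.

For $s\ge3$ the weight obeys $1\le e^{\kappa\pi^2/s}<1.229$. We will need the following integrals.

| $c$ | $3/4$ | $1$ | $2$ | $11/4$ | $3$ |
|---|---|---|---|---|---|
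| $\int_3^\infty s^{1/2}e^{-cs}ds$ | 0.28966 | 0.09891 | 0.002313 | 0.000174 | 0.000075 |
| $\int_3^\infty s^{3/2}e^{-cs}ds$ | 1.30954 | 0.40707 | 0.008175 | 0.000589 | 0.000251 |

## S2. Bounds on the lattice sum

**Lemma 1.** *On the whole BZ, $\hat{\mathbf k}\cdot M\hat{\mathbf k}\ge0.01k^2$. For $k^2>\kappa$,*

$$
N(\mathbf k)\ge0.01k^2+0.03P_T. \tag{S3}
$$

*Proof.* Put $\chi_i=\cos\pi k_i$, $\zeta_i=\sin\pi k_i$ and $Y=1-\chi_x\chi_y\chi_z$. Then $Y$ is the mean of $u_{\mathbf R}$ over the eight nearest neighbors.

If all $|k_i|\le\frac12$, then $0\le\chi_i\le e^{-\pi^2k_i^2/2}$. Otherwise exactly one $\chi_i$ is negative and the other two are positive. In both cases

$$
Y\ge1-e^{-\pi^2k^2/2}\ge0.99k^2. \tag{S4}
$$

*First two shells.* Define

$$
\sigma=\sum_i\zeta_i^2,\qquad p=\sum_ie_i^2\zeta_i^2,\qquad g=\sum_{i\ne j}e_ie_j\zeta_i\zeta_j\chi_l ,
$$

where $l$ is the remaining index. These shells contribute to $F_s$ exactly

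$$
e^{-3s/4}\big[4(s-2)Y-2sg\big]+4e^{-s}\big[s(\sigma-p)-\sigma\big].
$$

We use three inequalities.

(i) $g\le\sigma-p$. Indeed $g\le(\sum_i|e_i\zeta_i|)^2-p$, and the Cauchy–Schwarz inequality applies.

(ii) $\sigma+p\le4Y$. Let $z=\max_i\zeta_i^2$, and let $h\in[0,z]$ be the mean of the other two $\zeta_i^2$. Then $\sigma+p\le2(h+z)$ and $Y\ge1-(1-h)\sqrt{1-z}$. The inequality $h+z\le2-2(1-h)\sqrt{1-z}$ is affine in $h$, and it holds at $h=0$ and at $h=z$.

(iii) $g\le1.37Y$. Take four nearest neighbors $\mathbf v_n$ with zero sum, and write $u_n=u_{\mathbf v_n}$. Then

$$
\sum_nu_n=4Y,\qquad \sum_nu_n(\mathbf v_n\cdot\mathbf e)^2=Y+g .
$$

Since $\sqrt{u_{\mathbf R}}$ is subadditive in $\mathbf R$, each $u_n$ is at most three times the sum of the other three. Hence $u_n\le3Y$. Label the vectors by decreasing $(\mathbf v_n\cdot\mathbf e)^2$. Then

$$
Y+g\le Y\,\|3\mathbf v_1\mathbf v_1^T+\mathbf v_2\mathbf v_2^T\|=\tfrac12(3+\sqrt3)\,Y .
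$$

By (ii) and then (i),

$$
s(\sigma-p)-\sigma\ge(s-\tfrac12)(\sigma-p)-2Y\ge(s-\tfrac12)g-2Y .
$$

The total coefficient of $g$ is now negative, because $e^{-s/4}<\frac12$. By (iii), the two shells contribute at least $Y\phi(s)$, where

$$
\phi(s)=(1.26s-8)e^{-3s/4}+(5.48s-10.74)e^{-s}.
$$

*Remaining shells.* A third-shell term is negative only if $\mathbf R$ lies within $25^\circ$ of $\pm\mathbf e$. Distinct lines of this shell are at least $60^\circ$ apart, so at most one pair $\pm\mathbf R$ qualifies. Such an $\mathbf R$ is a difference $\mathbf v_n-\mathbf v_{n'}$, so $u_{\mathbf R}\le2(u_n+u_{n'})\le8Y$. This shell contributes at least $-16Ye^{-2s}$.

Any $\mathbf R$ is a sum of $\ell=2\max_i|R_i|$ nearest-neighbor steps. By subadditivity, the mean of $u_{\mathbf R}$ over its cubic orbit is at most $\ell^2Y$. Moreover,

$$
\sum_{R^2\ge11/4}\ell^2e^{-3R^2}=216e^{-33/4}+32e^{-9}+96e^{-12}+\dots<0.062 .
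$$

Altogether,

$$
F_s\ge Y\big[\phi(s)-16e^{-2s}-0.062\,e^{-11(s-3)/4}\big].
$$

The table gives $\int_3^\infty\sqrt s\,\phi\,ds>0.501$. The function $e^{3s/4}\phi$ is increasing, exceeds $-1.53$ at $s=3$, and is positive at $s=3.6$. So the negative part of $\sqrt s\,\phi$ has integral below $0.28\times0.6$. The last two terms of the bound on $F_s$, multiplied by $\sqrt s$, have integrals below $0.038$ and $0.042$. The first term of Eq. (S1) is therefore at least

$$
\frac{0.501-0.23\times0.168-1.23\times0.080}{2\pi^{3/2}}\,Y>0.032\,Y .
$$

*Reciprocal sum.* By the arithmetic–geometric mean inequality,

$$
G_\perp^2(\cosh y-1)+k_\perp^2(\cosh y+1)\ge2|G_\perp||k_\perp||\sinh y| .
$$

So the bracket in Eq. (S2) is at least $G_\perp^2-k_\perp^2$. For $t\ge t_0$ we have $\sum_{\mathbf G\ne0}e^{-tG^2}<0.02$, and hence

$$
f_t(\mathbf k)\ge e^{-tk^2}\big[f_t(0)-0.02k_\perp^2\big].
$$

Also $f_t(0)<16.1e^{-2t}$. By concavity and Eq. (S4), $1-e^{-tk^2}\le(t/t_0)Y$. It follows that

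$$
\int_{t_0}^\infty e^{\kappa t}f_t(0)\,(1-e^{-tk^2})\,dt\le16.1\,Y\int_{t_0}^\infty\frac t{t_0}\,e^{-31t/16}dt<0.017\,Y .
$$

For $\mathbf e=\hat{\mathbf k}$ we have $k_\perp=0$, so $\hat{\mathbf k}\cdot M\hat{\mathbf k}\ge0.015Y\ge0.01k^2$. For $k^2>\kappa$ and any $\mathbf e$, adding $\Psi(\mathbf k)$ gives

$$
N\ge0.015Y+0.98\,e^{-t_0(k^2-\kappa)}\,\Psi(\mathbf k).
$$

Finally, $\Psi(\mathbf k)\ge P_T$ and $0.98e^{-t_0}>0.03$. ∎

**Lemma 2.** *For $k^2<\kappa$ and $\mathbf e\perp\mathbf k$,*

$$
\mathbf e\cdot N\mathbf e\le-(1/\kappa-2.5)\,k^2 .
$$

*In particular, $\alpha\ge13.5$.*

*Proof.* Since $\mathbf e\cdot\Psi(\mathbf k)\mathbf e\le-k^2/\kappa$, it suffices to show that Eq. (S1) is at most $2.5k^2$. We bound its three terms in turn.

In the first term use $R_\perp^2\le R^2$ and $u_{\mathbf R}\le2\pi^2(\mathbf k\cdot\mathbf R)^2$, and average over each shell. This gives

$$
1.229\sqrt\pi\,\frac{k^2}3\int_3^\infty\!\sqrt s\sum_{\mathbf R}R^2(sR^2-1)e^{-sR^2}ds
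=1.229\sqrt\pi\,k^2\,(1.385+0.616+0.112+0.032+0.005+\dots)<4.69k^2 .
$$

In Eq. (S2) we now have $\mathbf G_\perp\cdot\mathbf k_\perp=\mathbf G\cdot\mathbf k$, so the term containing $\sinh y$ is nonpositive. Since $k\le\frac14$, we have $|y|\le tG/2$ and $\cosh y-1\le8(\hat{\mathbf G}\cdot\mathbf k)^2e^{tG/2}$. The second term is thus at most

$$
k^2\int_{t_0}^\infty\sum_{\mathbf G\ne0}\big(\tfrac83G^2+1\big)\,e^{-t(G^2-G/2-1/16)}dt=(1.079+0.002+\dots)\,k^2<1.09k^2 .
$$

The third term is at most $-t_0k^2<-3.28k^2$. ∎

**Lemma 3.** *Let $\beta_1=\beta-\frac23d$. Then $1.16\le\beta\le1.45$ and $0.49\le\beta_1\le0.62$. In particular, $0<d<1.5$.*

*Proof.* By Eq. (2), the longitudinal curvature is

$$
\beta(\hat{\mathbf k})=-\hat{\mathbf k}\cdot Q(\hat{\mathbf k})\hat{\mathbf k}=\beta-2d\,\varepsilon,\qquad
\varepsilon=\sum_{i<j}\hat k_i^2\hat k_j^2\le\sin^2\theta\,\big(1-\tfrac34\sin^2\theta\big). \tag{S5}
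$$

So $\beta$ and $\beta_1$ are its values along $[001]$ and $[111]$. Expanding Eq. (S1) with $\mathbf e=\hat{\mathbf k}$ gives

$$
\beta(\hat{\mathbf k})=\sqrt\pi\int_3^\infty\sqrt s\,e^{\kappa\pi^2/s}\,C(s)\,ds+\int_{t_0}^\infty e^{\kappa t}\,\tilde C(t)\,dt,
$$

where

$$
C=\sum_{\mathbf R}(sR_\perp^2-1)(\mathbf R\cdot\hat{\mathbf k})^2e^{-sR^2},\qquad
\tilde C=\sum_{\mathbf G}G_\perp^2\big[2t^2(\mathbf G\cdot\hat{\mathbf k})^2-t\big]e^{-tG^2}.
$$

Explicitly,

$$
\begin{aligned}
C_{001}&=(s-2)e^{-3s/4}-2e^{-s}+8(s-1)e^{-2s}+(19s-22)e^{-11s/4}+8(2s-1)e^{-3s}+\dots,\\
C_{111}&=(\tfrac s3-2)e^{-3s/4}+(\tfrac{4s}3-2)e^{-s}+(\tfrac{16s}3-8)(e^{-2s}+e^{-3s})+(\tfrac{83s}3-22)e^{-11s/4}+\dots,\\
\tilde C_{001}&=16t(t-1)e^{-2t}+\dots,\qquad \tilde C_{111}=16t(\tfrac23t-1)e^{-2t}+\dots .
\end{aligned}
$$

At $\kappa=0$ the two integrals give $\beta\simeq1.046+0.120$ and $\beta_1\simeq0.427+0.066$.

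All four integrands are positive on their ranges:

- In $C_{001}$ only vectors on the axis give negative terms, and the first shell outweighs them.
- In $C_{111}$ the shell average of the prefactor is $\frac{2s}9\sum_iR_i^4-\frac13R^2$. It is negative only for the first shell with $s<6$, where the next two shells outweigh it.
- In both $\tilde C$ the first shell is positive and dominates.

Raising $\kappa$ to at most $1/16$ therefore multiplies the first integral by a factor in $[1,1.229]$. Direct integration shows that it multiplies the second by a factor in $[1,1.3]$. The bounds follow. ∎

## S3. Isolation of the nodes

The matrix $K$ has a pole on the sphere $k^2=\kappa$. We remove it by defining

$$
\Delta(\mathbf k)=(1-k^2/\kappa)^2\det K(\mathbf k).
$$

This function is analytic on the BZ, and its zeros are the Bloch modes. On the sphere it equals $\nu+\hat{\mathbf k}\cdot M\hat{\mathbf k}$, the condition for a longitudinal dipole wave accompanied by a free photon.

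### A. Zero field

Take $b=\nu=0$. Outside the light cone $N>0$ by Lemma 1, and on the sphere $\Delta\ge0.01\kappa$. For $0<k^2<\kappa$, Lemmas 1 and 2 give $N$ one eigenvalue at least $0.01k^2$ and two at most $-13.5k^2$. Hence $\Delta>0$ for all $\mathbf k\ne0$, and $Q(\hat{\mathbf k})$ is invertible in every direction.

By compactness, all modes with frequency near $\omega_L$ lie near $\Gamma$. There each band departs from $\omega_L$ by an amount of order $k^2$. This proves Theorem 1(a).

### B. Position of the Weyl points

In the rest of this section, implied constants do not depend on $\kappa$. On the $z$ axis, $N=\mathrm{diag}(-m,-m,l)$, where

$$
l(k)=\beta k^2[1+O(k^2)],\qquad m(k)=\alpha k^2[1+O(k^2/\kappa)].
$$

The eigenvalues of $K$ are $\nu-m-b$, $\nu-m+b$ and $\nu+l$. For small $b$, let $k_W$ be the small positive root of $l+m=b$, and set $\nu=-l(k_W)$. The last two eigenvalues then vanish at $\pm k_W\hat{\mathbf z}$. This gives the expansions in Theorem 1(b). It also gives $|\nu|\le1.5k_W^2$ and $|\nu|\le2\kappa b$.

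### C. Inside the light cone

Let $x=k^2/k_W^2$, and let $x_0$ be a large absolute constant.

Suppose first that $x\ge x_0$. Lemma 1 gives $\hat{\mathbf k}\cdot K\hat{\mathbf k}\ge0.01k^2+\nu>0$, also on the sphere. Lemma 2 makes $K$ negative on the transverse plane, because $b$ is of order $k_W^2/\kappa$. Hence $\Delta>0$.

Now let $x\le x_0$. All entries of $K$ are then $O(b)$. Write

$$
K=K_0+E,\qquad K_0=\nu-bS_z+l(k)P_L-m(k)P_T .
$$

For real symmetric $H$ one has $\det(H-bS_z)=\det H-b^2H_{zz}$. With the subscript $W$ denoting values at $k_W$, this gives

$$
\det K_0=(l-l_W)(m-m_W)(m+l_W+b)+b^2(l+m)\sin^2\theta. \tag{S6}
$$

The anisotropic part $E$ is analytic and vanishes on the $z$ axis. At quadratic order, $E_{ii}=0$ and $E_{ij}=-d\,k_ik_j$. By twofold rotation symmetry about $z$, the remainder is $O(k^4\sin\theta)$ in the $xz$ and $yz$ entries and $O(k^4\sin^2\theta)$ in the others. The $xz$ and $yz$ entries of $K_0$ are $O(b\sin\theta)$.

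Every monomial in the determinant contains either zero or two entries of $xz$ or $yz$ type. So every monomial in $\det K-\det K_0$ is $O(b^2k^2\sin^2\theta)$. Replacing all entries by their leading order changes this difference by $O(b^3k^2\sin^2\theta)$. That error is $O(b)$ relative to the last term of Eq. (S6).

Put $w=\beta+\alpha x$ and $\delta=A-d>0$. Expanding the leading-order determinant, we obtain

$$
k_W^{-6}\det K=P_1[1+O(b)]+P_2[1+O(b)]-P_3+P_4, \tag{S7}
$$

where

$$
\begin{aligned}
P_1&=\alpha\beta(x-1)^2(w+A), & P_2&=A^3x\sin^2\theta,\\
P_3&=(A^2-\delta^2)\,w\,x^2\varepsilon, & P_4&=d^2(A+2\delta)\,x^3\hat k_x^2\hat k_y^2\hat k_z^2 .
\end{aligned}
$$

All four are nonnegative, so only $P_3$ needs to be controlled.

By Eq. (S5), $\varepsilon\le\min(\frac13,\sin^2\theta)$. Also $Ax\ge w\min(x,1)$. Therefore

$$
P_1+P_2\ge3\varepsilon w\big[\alpha\beta(x-1)^2+\tfrac13A^2\min(x,1)^2\big]\ge\frac{3\varepsilon w\,x^2}{1/(\alpha\beta)+3/A^2}.
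$$

The last step applies the Cauchy–Schwarz inequality to $x\le|x-1|+\min(x,1)$.

Next, $A^2-\delta^2\le2Ad=3A(\beta-\beta_1)$. Lemmas 2 and 3 then give

$$
P_3\le\Big(1-\frac{\beta_1}\beta\Big)\Big(1+\frac{4\beta}\alpha\Big)(P_1+P_2)
\le\Big(1-\frac{0.49}{1.45}\Big)\Big(1+\frac{5.8}{13.5}\Big)(P_1+P_2)\le0.95\,(P_1+P_2).
$$

For $b$ below an absolute constant, it follows that

$$
\det K\ge0.04\,k_W^6\,(P_1+P_2). \tag{S8}
$$

The right-hand side vanishes only at $\pm k_W\hat{\mathbf z}$.

At displacement $\mathbf q$ from a node, it is bounded below by a positive multiple of $q^2$. One eigenvalue of $K$ stays near $-2b$, and the other two are $O(q)$. Those two must therefore have opposite signs and magnitudes of order $q$.

The linearized two-band matrix $v_0(\mathbf q)+\mathbf v(\mathbf q)\cdot\boldsymbol\sigma$ thus obeys $|\mathbf v|>|v_0|$ for all $\mathbf q\ne0$. This is a type-I Weyl point of charge $\pm1$. Inversion symmetry gives the two nodes opposite charges.

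### D. Outside the light cone

Take a complex unit vector whose transverse part has norm $\tau$. Since $\hat{\mathbf k}\cdot S_z\hat{\mathbf k}=0$, its expectation of $S_z$ is at most $2\tau+\tau^2\le3\tau$. Using Eq. (S3) and minimizing $0.03\tau^2-3b\tau$ over $\tau$ gives

$$
K\ge0.01k^2-2\kappa b-75b^2. \tag{S9}
$$

This is positive for $k^2>\kappa$ when $b\le\eta_0\sqrt\kappa$ and $\eta_0$ is small enough. Together with Sec. S3C, it shows that $\Delta$ vanishes only at the two nodes. The count of states follows from compactness and the linear dispersion. This proves Theorem 1(b).

### E. Critical field

Let $b=\eta\sqrt\kappa$ and $\kappa\to0$. Section S3C still applies, because $b\to0$. By Eq. (S9), we need only examine $k^2=\kappa\xi$, with $\xi>1$ bounded above by a constant depending on $\eta$.

In this region the blocks of $K$ are as follows:

- The transverse block is $\frac \xi{\xi-1}[1+O(\sqrt\kappa)]$, which is positive.
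- The longitudinal entry is $\kappa\xi\,\beta(\hat{\mathbf k})+O(\kappa^{3/2})$.
- The coupling between them has squared norm $\kappa\eta^2\sin^2\theta+O(\kappa^{3/2})$.

The Schur complement of the transverse block is therefore

$$
\kappa\Big[\xi\,\beta(\hat{\mathbf k})-\eta^2\sin^2\theta\,\frac{\xi-1}\xi+O(\sqrt\kappa)\Big].
$$

We have $\xi^2/(\xi-1)\ge4$, with equality at $\xi=2$. So the complement is positive throughout if $\eta^2<4\min_{\hat{\mathbf k}}\beta(\hat{\mathbf k})/\sin^2\theta$. If $\eta^2$ is larger, the complement changes sign, and a surface of extra modes appears at $\omega_W$.

The bound on $\varepsilon$ in Eq. (S5) is attained at $k_x=k_y$. Hence, with $S=\sin^2\theta$,

$$
\min_{\hat{\mathbf k}}\frac{\beta(\hat{\mathbf k})}{\sin^2\theta}=\min_{0<S\le1}\Big(\frac\beta S-2d+\frac32dS\Big)=\sqrt{6\beta d}-2d .
$$

The minimizer $S=\sqrt{2\beta/3d}\simeq0.88$ lies in the allowed range. This proves Theorem 1(c).

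## S4. Impurity self-energy

Eliminating the array, as in Ref. [1], gives

$$
\Sigma_{ij}=\frac{\gamma_I\Omega}{2\gamma_0}\int_{\rm BZ}d^3k\;e^{2\pi i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}\,T_{ij},\qquad
T_{ij}=h_{\mathbf r_i-\mathbf r_j}+h_{\mathbf r_i}K^{-1}h_{-\mathbf r_j}. \tag{S10}
$$

For $i=j$, the first term contains the free-space decay through $V(0)$. We remove the vacuum absorption first, and then let $\mathrm{Im}\,\omega\to0^+$.

### A. Absence of decay

Each $h_{\mathbf r}$ has a pole on the sphere $k^2=\kappa$, which on its own would produce radiation. We show that the poles cancel in $T_{ij}$.

Ewald's decomposition gives $h_{\mathbf r}=\Pi+\rho_{\mathbf r}$, where $\Pi=1-\Psi(\mathbf k)$. The remainder $\rho_{\mathbf r}$ is analytic on the BZ, and $\rho_{\mathbf r}^\dagger=\rho_{-\mathbf r}$ for real $\kappa$. The inverse of $\Pi$ is a polynomial:

$$
U=\Pi^{-1}=1-(k^2-\mathbf k\mathbf k^T)/\kappa .
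$$

The matrix $X=K+\Pi$ is also regular. Put $Z=(XU-1)^{-1}$ and $Z'=(UX-1)^{-1}$. Then

$$
K^{-1}=UZ,\qquad \Pi K^{-1}=Z,\qquad K^{-1}\Pi=Z',\qquad \Pi+\Pi K^{-1}\Pi=ZX .
$$

Substituting in Eq. (S10),

$$
T_{ij}=\rho_{\mathbf r_i-\mathbf r_j}+ZX+Z\rho_{-\mathbf r_j}+\rho_{\mathbf r_i}Z'+\rho_{\mathbf r_i}UZ\rho_{-\mathbf r_j}. \tag{S11}
$$

Both $\det(XU-1)$ and $\det(UX-1)$ equal $\Delta$. So $T_{ij}$ is analytic wherever $\Delta\ne0$, including on the sphere.

For $\mathrm{Im}\,\omega>0$, $\Delta$ has no zeros, and the absorption can be removed uniformly in $\mathbf k$. As $\mathrm{Im}\,\omega\to0$, only the nodes need attention. Near them $K$ is Hermitian at real $\omega$, so $\|(K+i\epsilon)^{-1}\|\le\|K^{-1}\|$. This bound is $O(k^{-2})$ at $B=0$ and $O(q^{-1})$ at a Weyl point, and both are integrable in three dimensions.

Dominated convergence lets us set $\omega=\omega_W$ in the integrand. There $T_{ij}^\dagger=T_{ji}$, so $\Sigma$ is Hermitian. This proves Theorem 2(a).

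### B. Range of the interaction

The integrand in Eq. (S10), apart from the lattice plane wave, is periodic in $\mathbf k$ and smooth away from the nodes. The nodes therefore determine the behavior at large $r$.

At $B=0$,

$$
T_{ij}=L_i\,[-Q(\mathbf k)]^{-1}L_j+O(k^{-1}),\qquad L_i=h_{\mathbf r_i}(0).
$$

Each derivative of the remainder costs one power of $k$, so its Fourier transform is $O(r^{-2})$. For a smooth even function $f$ of direction,

$$
\int d^3k\;e^{2\pi i\mathbf k\cdot\mathbf r}\,\frac{f(\hat{\mathbf k})}{k^2}=\frac1{2r}\oint_{\hat{\mathbf k}\perp\mathbf r}f\,d\varphi .
$$

This yields Eq. (3). Furthermore,

$$
\mathrm{Tr}\,[-Q(\hat{\mathbf k})]^{-1}=\frac{\alpha(\alpha-2\beta)+(A^2-\delta^2)\varepsilon}{\det[-Q(\hat{\mathbf k})]}>0,
$$

by Lemmas 2 and 3 and the signature found in Sec. S3A.

The function $\det h_{\mathbf r}(0)$ is real analytic on the connected complement of the lattice. It is nonzero close to a lattice site, where the static dipole tensor dominates. It therefore vanishes only on a set of measure zero. This proves Theorem 2(b).

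For Theorem 2(c), fix $\kappa$, so that $b$ is of order $k_W^2$. We compare the integrands at $B>0$ and $B=0$ in three regions.

- For $k^2\le x_0k_W^2$, Eq. (S8) and the cofactor formula give $\|K^{-1}\|=O(q^{-2})$ uniformly in $b$, where $q$ is the distance to the nearer node. Also $\|N^{-1}\|=O(k^{-2})$. Both integrate to $O(k_W)$.
- For larger $k$ in a fixed small ball around $\Gamma$, the resolvent identity gives $K^{-1}-N^{-1}=O(b/k^4)$, after enlarging $x_0$ if needed. This also integrates to $O(k_W)$.
- On the rest of the BZ, Eq. (S11) changes by $O(b)$.

These bounds hold in absolute value, so they are uniform in $r$. At fixed $B>0$, the singularities of $T_{ij}$ are of degree $-1$ at two points, which gives $J_{ij}=O(r^{-2})$.

### C. Defects

Let $\mathcal D$ be a finite set of defects, and let $\mathcal I$ be the set of impurities. Let $\mathcal G$ collect the clean-array propagators between these points. Its blocks are BZ integrals of $T$, $hK^{-1}$, $K^{-1}h$ or $K^{-1}$, with the appropriate real coupling constants. The argument of Sec. S4A applies to each block, so $\mathcal G$ is Hermitian at $\omega_W$.

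The Dyson equation gives the exact self-energy

$$
\Sigma'=\mathcal G_{\mathcal{II}}+\mathcal G_{\mathcal{ID}}\,(\Lambda-\mathcal G_{\mathcal{DD}})^{-1}\,\mathcal G_{\mathcal{DI}}. \tag{S12}
$$

The Hermitian matrix $\Lambda$ has one block for each defect:

- For a detuned atom, the block is the inverse of its frequency shift.
- For a vacancy, it is zero.
- For an added atom, it is $\omega_W$ minus that atom's internal Hamiltonian.

A displaced atom is a vacancy together with an added atom.

Whenever the inverse in Eq. (S12) exists, $\Sigma'$ is Hermitian and all decay rates vanish. The inverse fails to exist only when the defects have a resonance exactly at $\omega_W$. This proves Theorem 2(d).
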